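\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\xrightarrow{w}}
\DeclareMathOperator{\re}{Re}

\title{A short proof that zeros and critical points of random polynomials have the same limit.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that two sequences of complex numbers have the same limiting empirical measure $\mu$ and differ in infinitely many places. Form a polynomial of degree $n$ by letting a fair coin decide, for each $k\le n$, which of the two $k$-th terms is a zero. Reddy proved, under a growth condition on the sequences, that the empirical measure of the critical points converges to $\mu$ in probability. We give a short elementary proof that needs no growth condition. It uses no logarithmic potentials, and rests on the fact that a rational function of degree $n$ takes each value at most $n$ times. The same argument gives Reddy's theorems on triangular arrays and generalized derivatives, and Kabluchko's theorem on i.i.d.\ zeros.
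\end{abstract}

\section{Introduction}

By the Gauss--Lucas theorem, the convex hull of the zeros of a polynomial contains its critical points. This does not tell us how the critical points are spread over the hull. A theorem of Reddy \cite{reddy} says that, when the degree is large, very little randomness in the zeros forces the critical points to be spread in the same way as the zeros. Our purpose is to give a simple proof of it. We begin with the terminology.

\begin{definition}
Let $\mu_n$ and $\mu$ be probability measures on $\C$. We write $\mu_n\wto\mu$ if $\int f\,d\mu_n\to\int f\,d\mu$ for every $f\in C_c^\infty(\C)$. A sequence $\{a_k\}$ is \emph{$\mu$-distributed} if $\frac1n\sum_{k\le n}\delta_{a_k}\wto\mu$, and a triangular array $\{a_{n,k}\}_{1\le k\le n}$ is $\mu$-distributed if $\frac1n\sum_{k\le n}\delta_{a_{n,k}}\wto\mu$.
\end{definition}

Write $Z(P)$ for the zeros of a polynomial $P$, listed with multiplicity, and $\M(P)$ for their empirical probability measure. For deterministic polynomials, $\M(P_n)\wto\mu$ does not imply $\M(P_n')\wto\mu$.

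\begin{example}[\cite{pemantle,reddy}]\label{ex}
The zeros of $z^n-1$ become uniformly distributed on the unit circle, while all its critical points are at $0$. The same can happen when the zeros come from a single sequence. Put $z_1=1$ and $z_{2^j+k}=z_ke^{\pi i/2^j}$ for $j\ge0$ and $1\le k\le2^j$. This sequence is uniformly distributed on the circle, and $\prod_{k\le n}(z-z_k)=z^n-1$ whenever $n$ is a power of $2$.
\end{example}

\begin{definition}
For random $\mu_n$, we say that $\mu_n\wto\mu$ \emph{almost surely} if this event has probability one, and \emph{in probability} if $\PP(\mu_n\in U)\to1$ for every weak neighbourhood $U$ of $\mu$.
\end{definition}

Both notions can be checked one test function at a time. Indeed, $C_c^\infty(\C)$ has a countable subset that is dense in the uniform norm, and a basic neighbourhood of $\mu$ involves only finitely many test functions.

Pemantle and Rivin \cite{pemantle} conjectured that $\M(P_n')\wto\mu$ when the zeros are i.i.d.\ with law $\mu$, and proved this for $\mu$ of finite $1$-energy. Kabluchko \cite{kabluchko} obtained convergence in probability for every $\mu$. Reddy \cite{reddy} adapted Kabluchko's method to zeros chosen from two deterministic sequences, and Byun, Lee and Reddy \cite{blr} extended this to derivatives of any fixed order. For i.i.d.\ zeros more is now known: the convergence is almost sure \cite{amp}, and it persists for derivatives of order $o(n)$ \cite{anp,zhu}. Here we consider only the first derivative and convergence in probability.

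The following is the main theorem of \cite{reddy}, with one hypothesis removed.

\begin{theorem}\label{main}
Suppose that $\{a_k\}$ and $\{b_k\}$ are both $\mu$-distributed and that $a_k\ne b_k$ for infinitely many $k$. Let $\xi_1,\xi_2,\dots$ be independent, with $\xi_k$ chosen from $a_k$ and $b_k$ by a fair coin, and put $P_n(z)=\prod_{k=1}^n(z-\xi_k)$. Then $\M(P_n)\wto\mu$ almost surely, and $\M(P_n')\wto\mu$ in probability.
\end{theorem}

\begin{remark}
In \cite{reddy} and \cite{blr} the sequences are also required to be \emph{log-Ces\`aro bounded}, meaning that $\frac1n\sum_{k\le n}\log_+|a_k|$ and $\frac1n\sum_{k\le n}\log_+|b_k|$ are bounded. Our proof has no use for this. The assumption that the sequences differ cannot be omitted, by Example \ref{ex}.
\end{remark}

Reddy deduced Kabluchko's theorem for laws with a finite logarithmic moment. The same deduction now applies to all laws.

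\begin{corollary}[Kabluchko]\label{iid}
If $\xi_1,\xi_2,\dots$ are i.i.d.\ with an arbitrary law $\mu$ on $\C$ and $P_n(z)=\prod_{k=1}^n(z-\xi_k)$, then $\M(P_n')\wto\mu$ in probability.
\end{corollary}

The other two theorems of \cite{reddy} need only small changes to the proof. In the first, log-Ces\`aro boundedness is again removed.

\begin{theorem}\label{array}
Suppose that the triangular arrays $\{a_{n,k}\}$ and $\{b_{n,k}\}$ are both $\mu$-distributed and that $\sum_{k=1}^n\log_+\frac1{|a_{n,k}-b_{n,k}|}=o(n^2)$. Choose $\xi_{n,k}$ from $a_{n,k}$ and $b_{n,k}$ by independent fair coins, and put $P_n(z)=\prod_{k=1}^n(z-\xi_{n,k})$. Then both conclusions of Theorem \ref{main} hold.
\end{theorem}

The second concerns generalized derivatives, where the randomness lies in the weights.

\begin{theorem}\label{general}
Let $\{z_k\}$ be any sequence in $\C$. Let $\lambda_1,\lambda_2,\dots$ be i.i.d.\ complex random variables, not almost surely constant, with $\E|\lambda_1|<\infty$. Put $L_n(z)=\sum_{k=1}^n\frac{\lambda_k}{z-z_k}$. Then $\PP(L_n\equiv0)\to0$, and $\frac1n\Delta\log|L_n|$, tested against any $f\in C_c^\infty(\C)$, tends to $0$ in probability.
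\end{theorem}

\begin{remark}
The conditions placed on $\{z_k\}$ in \cite{reddy} are not needed. Non-constancy of the weights is used in the proof given there, and Example \ref{ex} shows that it is necessary.
\end{remark}

\section{Proof of Corollary \ref{iid}.}

We use the conditioning argument of \cite{reddy}. If $\mu$ is a point mass there is nothing to prove. Otherwise let $\{a_k\}$ and $\{b_k\}$ be two independent i.i.d.\ samples from $\mu$. Almost surely both are $\mu$-distributed and they differ infinitely often. Choosing between $a_k$ and $b_k$ by independent fair coins produces an i.i.d.\ sequence with law $\mu$. Apply Theorem \ref{main} conditionally on the two samples, and remove the conditioning by bounded convergence.\qed

\section{Proofs of Theorems \ref{main}, \ref{array} and \ref{general}.}

\subsection{Outline of proofs.}

As in \cite{kabluchko,reddy}, we study $L_n=P_n'/P_n$. The proofs in \cite{kabluchko,reddy,blr} write the difference of the two counting measures as a multiple of $\Delta\log|L_n|$. They bound $|L_n(z)|$ from above for almost every $z$, bound it from below using the Kolmogorov--Rogozin inequality, and prove that $n^{-2}\int\log^2|L_n|$, taken over a disc, is tight. A lemma of Tao and Vu \cite{taovu} then combines the three estimates. Tightness is the longest step, and it uses either the growth condition or the Poisson--Jensen formula. The later proofs for i.i.d.\ zeros identify subsequential limits, through Jensen's formula and M\"obius maps \cite{amp} or through compactness of subharmonic functions \cite{zhu}.

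We integrate by parts once instead of twice, so that the quantity to be bounded is $\int|L_n'/L_n|$. Where $|L_n|$ is neither very large nor very small, this integral is $o(n)$ because $L_n$ is at most $n$-to-one. On the remaining set it is at most a constant times $n\sqrt{\text{area}}$. This is Lemma \ref{area}, a deterministic inequality that takes the place of both the tightness estimate and the Tao--Vu lemma. It then suffices to show that the remaining set has small area, which follows from Markov's inequality and Lemma \ref{LO}.

The ingredients are classical. Combining a bound on valence with the Cauchy--Schwarz inequality is the length--area method; see \cite{bk} for its use on derivatives of rational functions. To our knowledge it has not been applied to the present problem. Lemma \ref{LO} is, up to the constant, the Littlewood--Offord inequality of Erd\H{o}s \cite{erdos}, and it plays the role that the Kolmogorov--Rogozin inequality plays in \cite{kabluchko,reddy}. We prove it by the standard argument that bounds the total influence of a monotone Boolean function \cite[Chapter 2]{odonnell}. Large values of $L_n$ are handled by integrating over $z$, much as in \cite[Lemma 2.1]{zhu}.

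Let $m$ be Lebesgue measure on $\C$ and let $\bar\partial=\frac12(\partial_x+i\partial_y)$. We need the Cauchy--Green formula \cite[Lemma 20.3]{rudin},
\begin{equation}\label{green}
f(w)=-\frac1\pi\int_\C\frac{\bar\partial f(z)}{z-w}\,dm(z),\qquad f\in C_c^\infty(\C),
\end{equation}
and the familiar bound, for $w\in\C$ and measurable $A\subset\C$,
\begin{equation}\label{disc}
\int_A\frac{dm(z)}{|z-w|}\le2\sqrt{\pi m(A)}.
\end{equation}
The latter holds because, among sets of a given area, the integral is largest for the disc centred at $w$, where equality holds.

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

\begin{lemma}\label{area}
Let $P$ and $Q$ be nonzero polynomials of degree at most $n$, where $n\ge1$, and put $R=Q/P$. Let $f\in C_c^\infty(\C)$ have support $K$, let $T>1$, and let $E=\{z\in K:|R(z)|\notin[1/T,T]\}$. Then
\[
\frac1n\bigg|\sum_{w\in Z(P)}f(w)-\sum_{w\in Z(Q)}f(w)\bigg|\le C_f\bigg(\sqrt{\frac{\log T}{n}}+\sqrt{m(E)}\bigg),
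\]
where $C_f$ depends only on $f$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{fractions}
\frac{R'(z)}{R(z)}=\sum_{w\in Z(Q)}\frac1{z-w}-\sum_{w\in Z(P)}\frac1{z-w}.
\end{equation}
By \eqref{green}, the left side of the asserted inequality is therefore at most $\frac{\|\bar\partial f\|_\infty}{\pi n}\int_K|R'/R|\,dm$. Since \eqref{fractions} has at most $2n$ terms, \eqref{disc} gives
\[
\int_E\Big|\frac{R'}R\Big|\,dm\le4n\sqrt{\pi m(E)}.
\]
For $K\setminus E$ we may assume that $R$ is not constant. It then takes each value at most $n$ times, and its Jacobian is $|R'|^2$. The change of variables $u=R(z)$ gives
\[
\int_{K\setminus E}\Big|\frac{R'}R\Big|^2dm\le n\int_{1/T\le|u|\le T}\frac{dm(u)}{|u|^2}=4\pi n\log T.
\]
By Cauchy--Schwarz, $\int_{K\setminus E}|R'/R|\,dm\le\sqrt{4\pi m(K)\,n\log T}$. Add the two bounds.
\end{proof}

\begin{lemma}\label{LO}
Let $S=c+\sum_{k=1}^n\eps_kd_k$, where $c,d_1,\dots,d_n\in\C$ and the $\eps_k$ are independent uniform signs. If $\delta>0$ and $|d_k|>2\delta$ for at least $N\ge1$ indices $k$, then $\PP(|S|\le\delta)\le\sqrt{2/N}$.
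\end{lemma}

\begin{proof}
Replacing $S$ by $iS$ if necessary, we may assume that $I=\{k:|\re d_k|>\delta\}$ has at least $N/2$ elements. By symmetry of the signs, we may assume that $\re d_k>\delta$ for $k\in I$. Let $Y$ be $-1$, $0$ or $1$ according as $\re S$ lies below, in, or above $[-\delta,\delta]$.

Fix $k\in I$, and let $Y_\pm$ be the value of $Y$ when $\eps_k$ is set to $\pm1$. Changing $\eps_k$ from $-1$ to $1$ raises $\re S$ by more than $2\delta$, so $Y_+\ge Y_-$ and they are not both $0$. Hence $Y_+-Y_-\ge\mathbf 1_{\{Y_+=0\}}+\mathbf 1_{\{Y_-=0\}}$. Taking expectations and halving gives $\E[\eps_kY]\ge\PP(Y=0)$. Summing over $I$ and using Cauchy--Schwarz,
\[
|I|\,\PP(|S|\le\delta)\le|I|\,\PP(Y=0)\le\E\Big[Y\sum_{k\in I}\eps_k\Big]\le\sqrt{|I|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $f\in C_c^\infty(\C)$ with support $K$. The variables $f(\xi_k)$ are independent and uniformly bounded, with means $\frac12(f(a_k)+f(b_k))$. Their centred average has fourth moment $O(n^{-2})$, so it tends to $0$ almost surely. Thus $\int f\,d\M(P_n)\to\int f\,d\mu$ almost surely, which is the first assertion.

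For $n\ge2$, apply Lemma \ref{area} with $P=P_n$, $Q=P_n'$ and $T=n^2$. Then $R$ is $L_n(z)=\sum_{k\le n}\frac1{z-\xi_k}$, and
\[
\bigg|\int f\,d\M(P_n)-\frac{n-1}n\int f\,d\M(P_n')\bigg|\le C_f\bigg(\sqrt{\frac{2\log n}n}+\sqrt{m(E_n)}\bigg),
\]
where $E_n=\{z\in K:|L_n(z)|\notin[n^{-2},n^2]\}$. So the second assertion follows once $\E\,m(E_n)\to0$. For the large values, Markov's inequality and \eqref{disc} give
\begin{equation}\label{large}
m\{z\in K:|L_n(z)|>n^2\}\le\frac1{n^2}\int_K|L_n|\,dm\le\frac{2\sqrt{\pi m(K)}}n.
\end{equation}
For the small values, fix $z$ outside the countable set of all $a_k$ and $b_k$. Let $\eps_k=\pm1$ be the coin that selects $\xi_k$. Then
\begin{equation}\label{signs}
L_n(z)=\E L_n(z)+\sum_{k=1}^n\eps_kd_k,\qquad d_k=\frac{a_k-b_k}{2(z-a_k)(z-b_k)}.
\end{equation}
The $d_k$ do not depend on $n$, and infinitely many of them are nonzero. So the number of $k\le n$ with $|d_k|>2n^{-2}$ tends to infinity, and Lemma \ref{LO} gives $\PP(|L_n(z)|<n^{-2})\to0$. By Fubini's theorem and bounded convergence,
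\begin{equation}\label{small}
\E\,m\{z\in K:|L_n(z)|<n^{-2}\}=\int_K\PP\big(|L_n(z)|<n^{-2}\big)\,dm(z)\longrightarrow0.
\end{equation}
Together, \eqref{large} and \eqref{small} give $\E\,m(E_n)\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{array} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{array}]
The fourth moment argument applies unchanged and gives $\M(P_n)\wto\mu$ almost surely. For large $n$, put
\[
\alpha_n=\frac1n\sum_{k=1}^n\log_+\frac1{|a_{n,k}-b_{n,k}|}=o(n),\qquad T_n=n^2e^{2\alpha_n}.
\]
Repeat the proof of Theorem \ref{main} with $T=T_n$. We have $\log T_n=o(n)$, and \eqref{large} still controls the large values because $T_n\ge n^2$. It remains to show that $\PP(|L_n(z)|<1/T_n)\to0$ for each $z$ that occurs in neither array.

By Markov's inequality, at least $n/2$ indices $k$ satisfy $|a_{n,k}-b_{n,k}|\ge e^{-2\alpha_n}$. Choose $r$ with $\mu\{|w|\ge r\}<1/8$. For large $n$, the $n$-th row of each array has at most $n/8$ entries of modulus at least $r$. Hence at least $n/4$ of the coefficients in the analogue of \eqref{signs} have modulus at least $e^{-2\alpha_n}/\big(2(|z|+r)^2\big)$, which exceeds $2/T_n$ for large $n$. Lemma \ref{LO} bounds the probability by $\sqrt{8/n}$.
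\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Realize $\lambda_k$ as a fair choice between $\lambda_k'$ and $\lambda_k''$, where $\{\lambda_k'\}$ and $\{\lambda_k''\}$ are independent copies of $\{\lambda_k\}$. Fix $z\notin\{z_k\}$. Conditionally on the two copies, $L_n(z)$ has the form in Lemma \ref{LO} with $d_k=\frac{\lambda_k'-\lambda_k''}{2(z-z_k)}$, and almost surely infinitely many $d_k$ are nonzero. That lemma and bounded convergence give $\PP(|L_n(z)|<n^{-2})\to0$. So $\PP(L_n\equiv0)\to0$, and \eqref{small} holds. The bound \eqref{large} holds in expectation, with an extra factor $\E|\lambda_1|$.

Write $L_n=Q_n/P_n$, where $P_n(z)=\prod_{k\le n}(z-z_k)$ and $\deg Q_n<n$. When $L_n\not\equiv0$, the distribution $\Delta\log|L_n|$ takes the value $2\pi\big(\sum_{w\in Z(Q_n)}f(w)-\sum_{w\in Z(P_n)}f(w)\big)$ on $f$. Lemma \ref{area} with $T=n^2$ completes the proof.
\end{proof}

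\end{document}
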